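\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[matrix,arrow]{xy}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\qQ}{\operatorname{q}_{\QQ}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{\textup{#1}$^o$}
\renewcommand\labelenumi{\rm(\arabic{enumi})}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{slemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\newtheorem{sremark}[equation]{Remark}

\begin{document}

\title{The Fano index of birationally solid threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

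\begin{abstract}
We prove that every $\QQ$-Fano threefold of Fano index at least $4$ is birational to a conic bundle or to a del Pezzo fibration. The bound is sharp: the indices of birationally solid $\QQ$-Fano threefolds are exactly $1$, $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine the largest Fano index of a birationally solid threefold. By a \emph{$\QQ$-Fano threefold} we mean a projective threefold $X$ of Picard number one with terminal $\QQ$-factorial singularities and ample anticanonical class. Its \emph{index} is
\[
\qQ(X):=\max\{q\in\ZZ \mid -K_X\qq qA \text{ for some Weil divisor } A\}.
\]
It belongs to $\{1,\dots,9,11,13,17,19\}$ by \cite{Suz}, \cite{P10}. One says that $X$ is \emph{(birationally) solid} if it is not birational to a Mori fiber space over a base of positive dimension, that is, to a conic bundle or a del Pezzo fibration. The notion goes back to Shokurov and the name is from \cite{AO}.

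There are many solid threefolds of index $1$, the first example being the smooth quartic \cite{IM}. A large index is expected to obstruct solidity \cite[Conjecture 1.3]{CDG}, and the question of how large the index of a solid threefold can be is raised in the survey \cite{DGO}. For quasi-smooth weighted hypersurfaces the answer was found in \cite{ACP} and \cite{Ok}: there are four solid families of index $2$, one of index $3$, and none of larger index. Explicit families of codimension $2$ and $4$ were studied in \cite{DG} and \cite{CDG}. For arbitrary $\QQ$-Fano threefolds the strongest results are due to Prokhorov. He proved that $X$ is rational if $\qQ(X)\ge 8$ \cite{P22} or $\qQ(X)=6$, and that a non-rational $X$ of index $7$ is birational to a hypersurface $X_{10}\subset\PP(1,2,3,4,5)$ \cite[Theorem 1.5]{P25}. Such a hypersurface is not solid (see Lemma \ref{pencil}), so solid threefolds have index at most $5$. We obtain the optimal bound:

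\begin{theorem}\label{main}
Let $X$ be a $\QQ$-Fano threefold with $\qQ(X)\ge 4$. Then $X$ is birational to a conic bundle or to a del Pezzo fibration.
\end{theorem}

Nothing is assumed here about the equations of $X$, the type of its terminal points or the torsion in $\Cl(X)$. In view of \cite{P22} and \cite{P25}, what has to be proved is the following.

\begin{theorem}\label{tech}
There are no solid $\QQ$-Fano threefolds of index $4$ or $5$.
\end{theorem}

\begin{sremark}
Quasi-smooth hypersurfaces $X_{18}\subset\PP(1,2,3,5,9)$ and $X_{21}\subset\PP(1,3,5,7,8)$ are solid \cite[Theorem 1.3]{Ok}. Hence the set of indices of solid $\QQ$-Fano threefolds is $\{1,2,3\}$.
\end{sremark}

\begin{sremark}
Divisibility of the canonical class is preserved by $\QQ$-factorialization and by the minimal model program. So the conclusion of Theorem \ref{main} holds for every uniruled terminal projective threefold $Y$ such that $K_Y\qq qD$ for a Weil divisor $D$ and an integer $q\ge4$.
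\end{sremark}

The known general test for non-solidity requires a pencil $\MMM$ with $-(K_X+\MMM)$ ample \cite{ACP}, \cite{CDG}. In indices $4$ and $5$ there may be no such pencil. This happens for the complete intersections
\[
X_{10,15}\subset\PP(2,3,5,5,7,8),\qquad X_{18,20}\subset\PP(4,5,6,7,9,11)
\]
(see \cite{BS}); the first pencil on the second one has degree $9$, while its index is $4$. We therefore pass to another birational model by a Sarkisov link, which we control numerically as in \cite{Al}, \cite{P10}, \cite{P16}. Our linear systems have degree larger than the index, so the new model may have small index and cannot be looked up in a short list. What makes it tractable is the torsion in its class group, which is strongly restricted by solidity (Lemmas \ref{twist} and \ref{torsion}).

\section{Preliminaries}
We work over $\mathbb C$. In what follows $X$ is a $\QQ$-Fano threefold, $q:=\qQ(X)$, and $\B(X)$ is the basket of $X$ \cite{YPG}. Let $\deg\colon\Cl(X)\to\ZZ$ be the surjective homomorphism with $\deg(-K_X)=q$. The group $\Pic(X)$ is torsion free. Near a point of index $r$ every Weil divisor on $X$ is equivalent to $iK_X$ for a unique $i\in\ZZ/r\ZZ$ \cite[Lemma 5.1]{K88}. We write $z^+:=\max(z,0)$.

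\begin{theorem}\label{discr}
Let $P\in X$ be a singular point of index $r\ge1$.
\begin{enumerate}
\item There is an exceptional divisor over $P$ with discrepancy $1/r$ \textup(\cite{K92b}, \cite{Mar}\textup).
\item If $P$ is a cyclic quotient singularity, then every divisorial Mori contraction to $P$ has discrepancy $1/r$ \textup(\cite{K96}\textup).
\item If $r\ge3$ and a divisorial Mori contraction to $P$ has discrepancy $l/r$, then the basket of $P$ contains at least $l$ points of index $r$ \textup(\cite{Kk}, see \cite[Lemma 2.6]{P13}\textup).
\end{enumerate}
\end{theorem}

The points of index $r$ in the basket of $P$ all have the same type. If the basket of $P$ is a single point, then $P$ is a cyclic quotient singularity.

For $r>1$ we fix a divisor as in (1). If $D$ is an effective divisor or a linear system, we denote its multiplicity along this divisor by $\mu_P(D)/r$. Then $\mu_P(D)>0$ exactly when $D$ passes through $P$, and
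\begin{equation}\label{mu}
\mu_P(D)\equiv m \bmod r\qquad\text{if $D\sim -mK_X$ near $P$.}
\end{equation}

\begin{case}
Let $Q\in\B(X)$ be of type $\frac1r(1,-1,a)$. If $D\sim iK_X$ near the corresponding point of $X$, where $0\le i<r$ after reduction modulo $r$, we put $x_Q(D):=ia\in\ZZ/r\ZZ$. For a residue or an integer $x$, let $\|x\|$ be the distance from $x$ to $r\ZZ$, and let $\ell(x):=\|x\|(r-\|x\|)/2r$. Sums without a range are taken over $\B(X)$. Reid's formula \cite[\S10]{YPG} says that
\begin{multline}\label{RR}
\chi(D)=1+\tfrac1{12}D(D-K_X)(2D-K_X)+\tfrac1{12}D\cdot c_2\\
+\sum\Bigl(-i\,\frac{r^2-1}{12r}+\sum_{j=1}^{i-1}\ell(ja)\Bigr).
\end{multline}
Moreover, by \cite{K92a},
\begin{equation}\label{24}
-K_X\cdot c_2=24-\sum\Bigl(r-\frac1r\Bigr)>0.
\end{equation}
Put $k(D):=\chi(D)-\chi(D+K_X)=\chi(D)+\chi(-D)$. Then (cf. \cite{ABR})
\begin{equation}\label{k}
k(D)=2-\tfrac12K_X\cdot D^2-\sum\ell(x_Q(D)).
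\end{equation}
Since $2\ell(x)+2\ell(y)-\ell(x+y)-\ell(x-y)=\min(\|x\|,\|y\|)$, we get
\begin{multline}\label{par}
k(D+D')+k(D-D')\\=2k(D)+2k(D')-4+\sum\min\bigl(\|x_Q(D)\|,\|x_Q(D')\|\bigr).
\end{multline}
By the Kawamata--Viehweg vanishing, $\chi(D)=h^0(D)$ for $\deg D>-q$. Hence
\[
k(D)=h^0(D)\qquad\text{if $0<\deg D\le q$ and $D\not\sim-K_X$.}
\]
For a torsion class $T\ne0$ we have $\chi(T)=k(T)=0$, that is,
\begin{equation}\label{tors2}
\sum\ell(x_Q(T))=2.
\end{equation}
If $T$ has prime order $p$, then adding these equalities for $T,\dots,(p-1)T$ gives
\begin{equation}\label{torsp}
\sum_{x_Q(T)\ne0}r=\frac{24p}{p+1}.
\end{equation}
\end{case}

\begin{case}\label{hilb}
Suppose that $-K_X\sim qA$ and $q\ge3$. Then all the indices $r$ are prime to $q$, and $b:=\|x_Q(A)\|$ is prime to $r$. We record a point of the basket as the pair $(b,r)$ and put
\[
\sigma:=\sum b,\qquad h_t:=h^0(tA),\qquad k_t:=k(tA).
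\]
Thus $h_t=k_t+h_{t-q}$ for $t\ge1$. For $z\ge0$ one has $\ell(z)=z/2-z^2/2r+\sum_{j\ge1}(z-jr)^+$. So \eqref{k} gives
\begin{gather}
qA^3=2h_1-4+\sigma-\sum b^2/r>0,\label{vol}\\
k_t=2+t^2(h_1-2)+\binom t2\sigma-\sum\sum_{j\ge1}(tb-jr)^+.\label{kt}
\end{gather}
The next relation is a convenient substitute for the equations $\chi(tA)=0$, $-q<t<0$, used in \cite{Suz}.

\begin{slemma}\label{root}
Let $\zeta:=e^{2\pi i/q}$ and
\[
\varphi(b,r):=\frac{1-\zeta}{(1+\zeta)(1-\zeta^r)}\sum_{t=1}^{r-1}\min(b,\|tb\|)\,\zeta^t .
\]
Then $\sum\varphi(b,r)=4-h_1-\zeta-\zeta^{-1}$.
\end{slemma}

\begin{proof}
For $t\ge0$ the function $h_t=\chi(tA)$ is a quasi-polynomial whose period is prime to $q$. So the rational function $H(z)=\sum_{t\ge0}h_tz^t$ has no pole at $\zeta$. Hence $R(z):=(1-z^q)H(z)=1+\sum_{t\ge1}k_tz^t$ vanishes at $\zeta$. We have $k_0=2$, and \eqref{par} gives
\[
k_{t+1}-2k_t+k_{t-1}=2h_1-4+\sum\min(b,\|tb\|).
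\]
Therefore
\[
\frac{(1-z)^2}{z}R(z)=\frac1z-z+(h_1-2)\frac{1+z}{1-z}+\sum\sum_{t=1}^{r-1}\frac{\min(b,\|tb\|)z^t}{1-z^r}.
\]
It remains to set $z=\zeta$ and multiply by $(1-\zeta)/(1+\zeta)$.
\end{proof}

Directly from the definition,
\begin{equation}\label{phi12}
\begin{aligned}
\varphi(1,r)&=\frac{\zeta-\zeta^r}{(1+\zeta)(1-\zeta^r)},\\
\varphi(2,r)&=2\varphi(1,r)-\frac{(1-\zeta)\zeta^{(r-1)/2}}{1-\zeta^r}.
\end{aligned}
\end{equation}
To enumerate baskets we use the unpacking of J.~A.~Chen and M.~Chen \cite{CC}. Define non-negative integers
\[
u:=(3b-r)^+,\qquad v:=(4b-r)^+-2u,\qquad w:=b-u-v,
\]
and let $U$, $V$, $W$ be their sums over $\B(X)$. If $u>0$, then $w=0$ and $(b,r)=(u+v,2u+3v)$. If $u=0<v$, then $(b,r)=(v+w,3v+4w)$. If $u=v=0$, then $r\ge4b$. By \eqref{kt},
\begin{equation}\label{k234}
\begin{gathered}
k_2=4h_1-6+\sigma,\qquad k_3=9h_1-16+3\sigma-U,\\
k_4=16h_1-30+6\sigma-2U-V.
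\end{gathered}
\end{equation}
\end{case}

\begin{case}\label{link}
Let $\MMM$ be a linear system of positive dimension without fixed components, and let $c$ be the canonical threshold of $(X,\MMM)$. Suppose that $c\deg\MMM<q$. By \cite{Al}, \cite{Co} (see also \cite[\S4]{P10}, \cite[\S2]{P16}) there is a Sarkisov link
\[
\xymatrix@R=14pt{
\tilde X\ar[d]_f\ar@{-->}[r]&\bar X\ar[d]^{\bar f}\\
X&\hat X
}
\]
Here $f$ is a divisorial Mori contraction that is crepant for $K_X+c\MMM$, the dashed arrow is an isomorphism in codimension one, and $\bar f$ is an extremal Mori contraction. Proper transforms are marked by the corresponding accents. Let $E$ be the $f$-exceptional divisor and $\alpha$ its discrepancy. Let $\beta(D)$ be the multiplicity of $f^*D$ along $E$, so that $c=\alpha/\beta(\MMM)$. If $f(E)$ is a point of index $r$, then $\alpha$ and $\beta(D)$ lie in $\frac1r\ZZ$. If $f(E)$ is a curve, they are integers.

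If $X$ is solid, then $\bar f$ contracts a divisor $\bar F\ne\bar E$ and $\hat X$ is a solid $\QQ$-Fano threefold. We denote by $F\subset X$ the proper transform of $\bar F$.
\end{case}

The first assertion of the following lemma is the test of \cite{ACP} and \cite[Theorem 2.2]{CDG}.

\begin{lemma}\label{pencil}
Let $X$ be solid and let $\MMM$ be a linear system of positive dimension. Then $\deg\MMM\ge q$. If $\deg\MMM=q$, then $\MMM$ has no fixed components and $(X,\MMM)$ is canonical.
\end{lemma}

\begin{proof}
Let $S$ be a prime divisor with $\deg S<q$, let $S'$ be its resolution, and let $H$ be an ample divisor on $X$. By adjunction $K_{S'}\cdot H\le(K_X+S)\cdot S\cdot H<0$, so $S$ is uniruled. Thus a pencil of degree less than $q$ makes $X$ birational to a fibration in uniruled surfaces over a curve. The relative minimal model program then shows that $X$ is not solid.

Let $\deg\MMM=q$. By the above $\MMM$ has no fixed components. If $c<1$, we apply \ref{link}. Then $K_{\hat X}+\hat\MMM\equiv(\alpha-\beta(\MMM))\hat E$ has negative degree. This contradicts the first assertion for $\hat X$.
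\end{proof}

\begin{lemma}\label{twist}
Let $X$ be solid, let $T\ne0$ be a torsion class, and let $\MMM\subset|-K_X+T|$ have positive dimension. Then every point where $T$ is not Cartier has index $2$ and is not a base point of $\MMM$. Moreover, $2T\sim0$ and $q\le2$.
\end{lemma}

\begin{proof}
Let $P$ be a point of index $r$ where $T$ is not Cartier. By \eqref{mu} we have $\mu_P(\MMM)\not\equiv1\bmod r$, and by Lemma \ref{pencil} we have $\mu_P(\MMM)\le1$. So $\mu_P(\MMM)=0$. Thus $P$ is not a base point, and $T\sim K_X$ near $P$. Let $\sum'$ denote the sum over the baskets of all such points. By \eqref{RR}, the equality $\chi(T)=0$ reads $\sum'(r^2-1)/12r=1$. Together with \eqref{tors2} this gives
\[
2={\sum}'\ell(x_Q(T))\le{\sum}'\frac r8\le{\sum}'\frac{r^2-1}{6r}=2.
\]
Hence all these $r$ equal $2$. So $2T$ is Cartier, and $2T\sim0$. Finally, let $\deg\Theta=1$. Then $2\Theta$ is Cartier at these points, so $k(2\Theta)=k(2\Theta+T)+2$. For $q\ge3$ this gives $h^0(2\Theta)\ge2$, contrary to Lemma \ref{pencil}.
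\end{proof}

\begin{lemma}\label{anti}
If $X$ is solid and $h^0(-K_X)\ge4$, then $X$ has no points of odd index $r\ge3$.
\end{lemma}

\begin{proof}
Let $P$ be such a point and let $(X^\sharp,P^\sharp)$ be its index-one cover. By the classification of terminal singularities \cite[\S6]{YPG}, the cotangent space at $P^\sharp$ has weights $(a,-a,1)$ or $(a,-a,1,0)$, where local equations of anticanonical divisors have weight $1$. At most two of these weights equal $1$. So there is a pencil $\MMM\subset|-K_X|$ whose local equations lie in $\mathfrak m_{P^\sharp}^2$.

By Lemma \ref{pencil} the pair $(X,\MMM)$ is canonical, hence so is its pull-back to $X^\sharp$. If $X^\sharp$ is singular, this contradicts Theorem \ref{discr}(1) for the Gorenstein terminal point $P^\sharp$. If $X^\sharp$ is smooth, then the blowup with weights $\frac1r(a,r-a,1)$ has discrepancy $1/r$, while the multiplicity of $\MMM$ is at least $2/r$. This is again a contradiction.
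\end{proof}

We need the following results of Prokhorov, which rest on a computer search. Parts (1) and (2) are read off from the Hilbert series in his tables.

\begin{proposition}[{\cite[Propositions 3.1, 3.2, 3.4]{P24}}]\label{Pro}
Suppose that $q\ge3$ and that the torsion subgroup of $\Cl(X)$ has order $n>1$.
\begin{enumerate}
\item If $q\ge5$, then $h^0(D)\ge2$ for some $D$ with $\deg D\le4$.
\item If $K_X$ is not divisible by $q$ in $\Cl(X)$, then there are two distinct classes of degree $q$ with $h^0\ge2$.
\item If $n\ge4$ or $(q,n)=(4,3)$, then $X$ is rational.
\end{enumerate}
\end{proposition}

\begin{lemma}[cf. {\cite[\S5]{P25}}]\label{torsion}
Let $X$ be solid with $q\ge3$, and suppose that $\Cl(X)$ has torsion. Then $q=3$ and there are no effective divisors of degree $1$ on $X$.
\end{lemma}

\begin{proof}
By Proposition \ref{Pro}(1),(2) and Lemmas \ref{pencil} and \ref{twist}, we have $q\le4$ and $-K_X\sim qA$. So the indices of all points are prime to $q$, and hence so is $n$. By Proposition \ref{Pro}(3), $q=3$ and $n=2$. Let $T$ be the class of order $2$ and let $\B_T\subset\B(X)$ consist of the points with $x_Q(T)\ne0$. Their indices are even, prime to $3$, and add up to $16$ by \eqref{torsp}. Lemma \ref{root} reads $\sum\varphi=5-h_1$. Here $\varphi(1,r)=0$ or $1$ for $r\equiv1$ or $2\bmod3$, respectively.

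Let $\Theta$ be effective of degree $1$ and put $y_Q:=\|x_Q(\Theta)\|$. By Lemma \ref{pencil}, $k(\Theta)=k(2\Theta)=1$. From \eqref{par} we get
\[
\sum y_Q=3,\qquad 2h^0(\Theta+T)=-2+\sum_{\B_T}y_Q.
\]
So $\sum_{\B_T}y_Q=2$. Outside $\B_T$ we have $y_Q=b$. Hence there is exactly one point $Q_0\notin\B_T$, and it has $b=1$.

Suppose that $\Theta\sim A$. Since $b$ is odd on $\B_T$, the basket consists of three points with $b=1$. Then $\sum\varphi\le3<5-h_1$, which is impossible.

Thus $\Theta\sim A+T$, $h_1=0$, and $y_Q=r/2-b$ on $\B_T$. The points of $\B_T$ with $y_Q\ne0$ are either two points with $y_Q=1$ and $r\in\{4,8\}$, or one point with $y_Q=2$ and $r\in\{10,14\}$. By \eqref{par},
\[
h^0(-K_X+T)=k(3\Theta)=-1+\sum\min(y_Q,\|2y_Q\|).
\]
This equals $2$ unless $Q_0$ has index $2$. So $Q_0$ has index $2$ by Lemma \ref{twist}. Now \eqref{k} for $\Theta$ gives
\[
3A^3=\frac12-\sum_{\B_T}\frac{y_Q^2}r\in\Bigl\{0,\ \frac18,\ \frac14,\ \frac1{10},\ \frac3{14}\Bigr\}.
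\]
The denominator of $A^3$ divides the Gorenstein index of $X$ \cite[Lemma 1.2]{Suz}, so it is prime to $3$. Therefore $3A^3=3/14$ and $\B(X)=\{2\times(1,2),(5,14)\}$. But $\varphi(5,14)=15$, so $\sum\varphi\ne5$.
\end{proof}

\begin{case}\label{setup}
Assume from now on that Theorem \ref{tech} is false. Let $X$ be a solid $\QQ$-Fano threefold of the largest possible index $q$. Then $q\in\{4,5\}$ by \cite{P22}, \cite{P25}, and $\Cl(X)=\ZZ A$ by Lemma \ref{torsion}. By Lemma \ref{pencil} we have $h_t\le1$ for $t<q$. If $h_1=1$, then all these $h_t$ equal $1$. So \eqref{k234} leaves the following possibilities:
\begin{equation}\label{three}
\begin{array}{llll}
h_1=1,&h_2=1,&\sigma=3,&U=1;\\
h_1=0,&h_2=1,&\sigma=7,&U=5-h_3\in\{4,5\};\\
h_1=0,&h_2=0,&\sigma=6,&U=2-h_3\in\{1,2\}.
\end{array}
\end{equation}
In Sections \ref{s5} and \ref{s4} we reduce them to the types in Table \ref{tab}. The values of $A^3$ and $h_t$ in the table come from \eqref{vol} and \eqref{kt}.
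\end{case}

\begin{table}[ht]
\caption{Candidates for solid threefolds of index $4$ and $5$}\label{tab}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|l|c|c|}
\hline
No.&$q$&$\B(X)$&$A^3$&$h_1,\dots,h_7$\\\hline
\no1&$5$&$(1,2),(3,7),(3,8)$&$1/56$&$0,1,1,1,3,2,4$\\
\no2&$5$&$(1,2),2\times(1,3),(1,7),(2,7)$&$1/42$&$0,0,1,1,2,3,4$\\
\no3&$5$&$2\times(1,2),(1,8),(3,11)$&$1/88$&$0,0,0,1,1,1,2$\\\hline
\no4&$4$&$(1,r),(6,13)$;\quad $r=7,\,11$&$2/91,\ 5/143$&$0,1,0,2,1,3,3$\\
\no5&$4$&$(1,3),(3,7),(2,13)$&$5/273$&$0,0,0,1,1,2,3$\\
\no6&$4$&$3\times(1,3),(2,5),(1,9)$&$1/45$&$0,0,1,1,1,2,3$\\
\no7&$4$&$(1,3),(3,7),(2,11)$&$1/231$&$0,0,0,1,1,1,1$\\
\no8&$4$&$(1,3),(1,5),(1,7),(3,7)$&$1/105$&$0,0,0,1,1,1,2$\\\hline
\end{tabular}
\end{table}

\begin{case}\label{arith}
Let $\MMM\subset|tA|$ be a linear system of positive dimension without fixed components. Suppose that $\mu_{P_0}(\MMM)\ge m$ at some non-Gorenstein point $P_0$, where $qm>t$. Then $c\le1/m<q/t$ (cf. \cite[Lemma 4.2]{P10}), so the link \ref{link} exists. Put
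\[
\hat q:=\qQ(\hat X),\qquad e:=\deg\hat E,\qquad d:=\deg F,\qquad\tau:=\hat q/e.
\]
By the choice of $X$ we have $\hat q\le q$. For an effective divisor or a linear system $D$ on $X$ put
\[
N(D):=q\beta(D)-\alpha\deg D.
\]
This is an integer because $qD+(\deg D)K_X\sim0$. We identify $\Cl(\bar X)=\Cl(\tilde X)$ with a lattice $\Lambda\subset\ZZ^2$ so that
\[
\bar D=(\deg D,N(D)),\qquad\bar E=(0,-q),\qquad-K_{\bar X}=(q,0).
\]
Two vectors of $\Lambda$ with the same first coordinate differ by a multiple of $(0,q)$. If $f(E)$ is a point of index $r$ and $\alpha=1/r$, then
\begin{equation}\label{lattice}
\Lambda=\{(x,y)\in\ZZ^2\mid x+ry\equiv0\bmod q\}.
\end{equation}
Let $s\colon\Lambda\to\ZZ$ be the degree of the push-forward to $\hat X$. We have $s(-K_{\bar X})=\hat q$ and $s(\bar E)=e$, so
\begin{equation}\label{s}
s(x,y)=(x\hat q-ye)/q.
\end{equation}
This is the basic relation of \cite[\S2]{P16}. For a prime divisor $D\subset X$ we have $s(\bar D)\ge0$, with equality exactly for $D=F$. Since $\beta(\MMM)\ge m\alpha$, and $s(\bar\MMM)\ge\hat q$ by Lemma \ref{pencil}, we obtain
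\begin{equation}\label{ineq}
(qm-t)\alpha\le N(\MMM)\le(t-q)\tau.
\end{equation}

\begin{slemma}\label{G}
In the notation of \textup{\ref{arith}} the following hold.
\begin{enumerate}
\item $G:=(e,\hat q)$ is a primitive vector of $\Lambda$, and $\bar F=nG$ with $n=d/e$. The class $T:=\bar f_*G$ has order $n$ and generates the torsion subgroup of $\Cl(\hat X)$.
\item If $n>1$, then $\tau\le2$ and $\hat P:=\bar f(\bar F)$ is a point at which $jT$ is Cartier only for $n\mid j$. In particular, $n$ divides the index of $\hat P$.
\item Let $\rho/n$ be the discrepancy of $\bar F$ over $\hat X$. If $D=\MMM$, or $D\ne F$ is a prime divisor, then
\[
N(D)/\deg D\le\rho\hat q/(q+\rho e).
\]
\item Suppose that $\bar\MMM=-K_{\bar X}+jG$ with $n\nmid j$. Then $n=2$, $\hat q\le2$, and $N(D)/\deg D\le N(\MMM)/t$ for all prime divisors $D\ne F$.
\end{enumerate}
\end{slemma}

\begin{proof}
(1) (Cf. \cite[Lemma 4.12]{P10}.) Let $(g,g\tau)$, $g>0$, generate $\ker s$. The quotient of $\Lambda$ by this vector and $\bar E$ is isomorphic both to $\ZZ/g\ZZ$ and to $\ZZ/e\ZZ$. So $g=e$. The rest follows from $\Cl(\hat X)=\Lambda/\ZZ\bar F$.

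(2) Represent $G$ by a Weil divisor. Then $G=\bar f^*T+\frac1n\bar F$, because $T\equiv0$. So $jT$ can be Cartier at the generic point of $\bar f(\bar F)$ only if $n\mid j$. In particular, $\bar f(\bar F)$ is a singular point. By Lemma \ref{torsion}, either $\hat q\le2$, or $\hat q=3$ and $e\ge2$. Hence $\tau\le2$.

(3) We have $\bar f^*\hat D=\bar D+\gamma\bar F$ with $\gamma\ge0$. This vector is proportional to $-\bar f^*K_{\hat X}=(q+\rho e,\rho\hat q)$, whose slope is smaller than the slope $\tau$ of $\bar F$. This gives the inequality. Equality holds if $\gamma=0$.

(4) Here $\hat\MMM\subset|-K_{\hat X}+jT|$ and $jT$ is not Cartier at $\hat P$. By Lemma \ref{twist}, $\hat q\le2$ and $\hat P$ is a point of index $2$ that is not a base point of $\hat\MMM$. So $n=2$, and (3) is an equality for $\MMM$.
\end{proof}

\begin{slemma}\label{q+1}
Suppose that $h_1=0$, $h_{q+1}\ge2$, and $X$ has a point $P_0$ of index $r_0\nmid q+1$. Then \textup{\ref{arith}} applies to $\MMM=|(q+1)A|$, where $0<m<r_0$ is defined by $qm\equiv q+1\bmod r_0$. Moreover,
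\[
d=2,\qquad G=(1,N(\MMM)),\qquad N(\MMM)\in\{1,2\},
\]
and $N(D)/\deg D\le N(\MMM)/(q+1)$ for all prime divisors $D\ne F$. In particular, $h_2=1$.
\end{slemma}

\begin{proof}
The movable part of $\MMM$ has degree at least $q$, and $h_1=0$. So $\MMM$ has no fixed components. We have $\mu_{P_0}(\MMM)\ge m$ by \eqref{mu}. Clearly $m\ne1$, so $qm>q+1$. By \eqref{s},
\[
\hat q=q\bigl(s(\bar\MMM)-\hat q\bigr)+N(\MMM)e.
\]
Here $s(\bar\MMM)\ge\hat q$, $N(\MMM)>0$ and $\hat q\le q$. Hence $s(\bar\MMM)=\hat q$. So $K_{\bar X}+\bar\MMM=(1,N(\MMM))$ lies in $\ker s$ and equals $G$. Thus $e=1$, $\hat q=N(\MMM)$ and $n=d\ge2$. Now we apply Lemma \ref{G}(4) with $j=1$.
\end{proof}
\end{case}

\section{The case $q=5$}\label{s5}
\begin{case}
Let $X$ be as in \ref{setup} with $q=5$. Put $\eps:=\zeta+\zeta^{-1}$. This number is irrational and $\eps^2=1-\eps$. From \eqref{phi12} and the definition of $\varphi$ we find
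\[
\begin{array}{ll}
\varphi(1,r)=0,\ 1-\eps,\ \eps,\ 1&\text{for } r\equiv1,2,3,4\bmod5,\\
\varphi(2,r)=-1,\ \eps,\ 2-\eps,\ 3&\text{for } r\equiv1,3,7,9\bmod10,\\
\varphi(3,r)=3+\eps,\ 6,\ -3,\ -\eps&\text{for } r=13,14,16,17.
\end{array}
\]
Put $\psi:=\varphi-u(1-\eps)-v\eps$. Then $\psi(1,2)=\psi(1,3)=0$, and $\psi=\varphi$ for $r\ge4b$. The other values that we need are listed below.
\begin{center}
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{3pt}\footnotesize
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$(b,r)$&$u,v,w$&$\varphi$&$\psi$&$(b,r)$&$u,v,w$&$\varphi$&$\psi$\\\hline
$(2,7)$&$0,1,1$&$2-\eps$&$2-2\eps$&$(5,12)$&$3,2,0$&$12-16\eps$&$9-15\eps$\\
$(3,7)$&$2,1,0$&$5-6\eps$&$3-5\eps$&$(5,13)$&$2,3,0$&$-7+16\eps$&$-9+15\eps$\\
$(3,8)$&$1,2,0$&$-2+6\eps$&$-3+5\eps$&$(5,14)$&$1,4,0$&$5\eps$&$-1+2\eps$\\
$(3,11)$&$0,1,2$&$2$&$2-\eps$&$(5,16)$&$0,4,1$&$5\eps$&$\eps$\\
$(4,9)$&$3,1,0$&$5-5\eps$&$2-3\eps$&$(5,17)$&$0,3,2$&$7-6\eps$&$7-9\eps$\\
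$(4,11)$&$1,3,0$&$-1+5\eps$&$-2+3\eps$&$(6,13)$&$5,1,0$&$5-4\eps$&$0$\\
$(4,13)$&$0,3,1$&$-1+6\eps$&$-1+3\eps$&$(7,17)$&$4,3,0$&$22-31\eps$&$18-30\eps$\\
$(5,11)$&$4,1,0$&$5-5\eps$&$1-2\eps$&&&&\\\hline
\end{tabular}
\end{center}
Lemma \ref{root} can be written in two ways:
\begin{equation}\label{root5}
\sum\varphi=4-h_1-\eps,\qquad\sum\psi=(4-h_1-U)+(U-V-1)\eps.
\end{equation}
\end{case}

\begin{lemma}
$X$ is of type \no1, \no2 or \no3.
\end{lemma}

\begin{proof}
We have $h_2\le h_4\le1$. If $h_1=1$, then $U=V=W=1$ by \eqref{k234} and \eqref{three}. Since the indices are prime to $5$, the basket is $\{(1,2),(2,7)\}$ or $\{(1,2),(1,3),(1,r)\}$. Neither has $\sum\psi=2-\eps$. So $h_1=0$, and $(U,V,W)$ is one of
\[
(5,1,1),\quad(4,3,0),\quad(1,4,1),\quad(1,3,2),\quad(2,2,2),\quad(2,1,3).
\]
All the points compatible with these triples occur in the lists above. Indeed, a point $(3,r)$ with $r>12$ requires the last triple, and then $r\le18$ by \eqref{24}. We write each value as $x+y\eps$ with $x,y\in\ZZ$ and call $x$ its constant term.

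For $(5,1,1)$ we need $\sum\psi=-1+3\eps$. But $\psi$ has non-negative constant term whenever $v,w\le1$.

For $(4,3,0)$ we need $\sum\psi=0$. The basket $\{4\times(1,2),3\times(1,3)\}$ violates \eqref{vol}. Any other basket contains a point with $\psi\ne0$, hence at least two such points, and these have $v\le2$. One of them has negative constant term, so it is $(3,8)$. Then the other one is $(3,7)$, and we get \no1.

In the remaining four cases $\sigma=6$. Call the points $(3,7)$, $(3,8)$ and those with $b\ge4$ special. In each of the four cases there is at most one special point, and it is accompanied by at most three other points. The coefficient of $\eps$ in $\varphi$ has absolute value at least $5$ for the special points with $u\le2$, and at most $1$ for non-special points. These coefficients add up to $-1$ by \eqref{root5}, so there are no special points. Thus the basket consists of $U$ points $(1,2)$, some points $(1,3)$, and a collection $\B'$ of non-special points with $w>0$. Only $\B'$ contributes to $\sum\psi$. If all the $b$ equal $1$, then \eqref{vol} and \eqref{24} give
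\begin{equation}\label{ones}
\sum1/r<2,\qquad\sum r\le25.
\end{equation}
The congruences below are modulo $5$.

For $(1,4,1)$ the collection $\B'$ is $(2,7)$ or $(1,r)$, so $\sum\psi\ne3-4\eps$.

For $(1,3,2)$ the equality $\sum\psi=3-3\eps$ gives $\B'=\{(2,7),(1,r)\}$ with $r\equiv2$. Then $r=7$ by \eqref{24}, and we get \no2.

For $(2,2,2)$ the equality $\sum\psi=2-\eps$ leaves the following $\B'$.
\begin{itemize}
\item $(3,11)$. This violates \eqref{vol}.
\item $(2,7),(1,r)$ with $r\equiv3$. This violates \eqref{vol} for $r=8$ and \eqref{24} for $r\ge13$.
\item $(2,r)$ with $r\ge17$. This violates \eqref{24}.
\item $(1,r),(1,r')$ with $r\equiv2$, $r'\equiv4$. The second inequality in \eqref{ones} gives $(r,r')=(7,4)$, and then the first one fails.
\end{itemize}

For $(2,1,3)$ the equality $\sum\psi=2$ leaves the following $\B'$.
\begin{itemize}
\item $(3,11),(1,r)$ with $r\equiv3$. Then $r=8$ by \eqref{24}, and we get \no3.
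\item $(2,7),(1,r),(1,r')$ with $r,r'\ge8$, or $(2,r),(1,r')$ with $r\ge17$, $r'\ge8$. Both violate \eqref{24}.
\item Three points with $b=1$ whose indices are congruent to $4,4,1$ or to $2,3,4$. The second inequality in \eqref{ones} gives the indices $4,4,6$, and then the first one fails.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech} in the case $q=5$]
In the case \no2 we have $h_6=3$, $h_2=0$, and there is a point of index $7$. This contradicts Lemma \ref{q+1}.

In the case \no1 we apply Lemma \ref{q+1} with $r_0=8$ and $m=6$. Since $\alpha\ge1/8$, the inequality \eqref{ineq} gives $N(\MMM)\ge24\alpha\ge3$, a contradiction.

In the case \no3 we take the pencil $\MMM=|7A|$. It has no fixed components because $h_t\le1$ for $t<7$. At the point of index $11$ we can take $m=8$, so
\[
33\alpha\le N(\MMM)\le2\tau.
\]
Since $\alpha\ge1/11$, we get $\tau\ge3/2$. If $n=1$, then $e=d\ge4$ and $\tau\le5/4$. So $n>1$, whence $\tau\le2$ and $\hat q\le3$ by Lemmas \ref{G}(2) and \ref{torsion}. Then $\alpha\le4/33<1/8$. Thus $f(E)$ is the point of index $11$ and $\alpha=1/11$. By \eqref{lattice}, $N(\MMM)=3$ and $e+\hat q\equiv0\bmod5$. Hence $G=(2,3)$ and $\bar\MMM=(7,3)=-K_{\bar X}+G$. Since $\hat q=3$, this contradicts Lemma \ref{G}(4).
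\end{proof}

\section{The case $q=4$}\label{s4}
\begin{case}
From now on $X$ is as in \ref{setup} with $q=4$. All the indices $r$ are odd, so $v$ is odd whenever $u>0$. Lemma \ref{root} reads $\sum\varphi=4-h_1$. Here $\varphi(b,r)$ is the alternating sum of the numbers $\min(b,\|tb\|)$ over $t=1,3,\dots,r-2$. In particular,
\[
\begin{array}{ll}
\varphi(1,r)=0,\ 1&\text{for } r\equiv1,3\bmod4,\\
\varphi(2,r)=-1,\ 1,\ 1,\ 3&\text{for } r\equiv1,3,5,7\bmod8.
\end{array}
\]
We also need the following values.
\begin{center}
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{3pt}\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$(b,r)$&$(3,7)$&$(3,11)$&$(3,13)$&$(4,11)$&$(4,13)$&$(5,11)$&$(5,13)$&$(6,13)$&$(6,17)$\\\hline
$\varphi$&$2$&$6$&$-3$&$4$&$4$&$3$&$2$&$3$&$5$\\\hline
\end{tabular}
\end{center}
\end{case}

\begin{lemma}\label{h1}
We have $h_1=0$, and $\tau\le2$ for every link as in \textup{\ref{arith}}. If $U=5$, then $X$ is of type \no4.
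\end{lemma}

\begin{proof}
If $h_1=1$, then $\B(X)=\{(2,5),(1,r)\}$ by \eqref{three}, and $\sum\varphi\le2<3$. So $h_1=0$ and $d\ge2$. Hence $\tau=\hat q/d\le2$ if $n=1$. For $n>1$ we use Lemma \ref{G}(2).

Let $U=5$, so that $\sigma=7$. If there are two points with $u>0$, then the basket is $\{(2,5),(5,11)\}$ or $\{(3,7),(4,9)\}$. Both violate \eqref{vol}. Otherwise the basket is $\{(6,13),(1,r)\}$, where $r\equiv3\bmod4$ because $\sum\varphi=4$. By \eqref{vol} and \eqref{24}, $r=7$ or $11$.
\end{proof}

\begin{lemma}\label{h5}
$h_5\le1$.
\end{lemma}

\begin{proof}
If all the points of the basket have index $5$, then $\sigma\ge2\sum\varphi=8$, contrary to \eqref{three}. So if $h_5\ge2$, then Lemma \ref{q+1} applies to $\MMM=|5A|$. Thus $h_2=1$ and $\sigma=7$. Since $h_5=1$ for the type \no4, we have $U=4$ and $h_3=1$.

Points of index $3$ and $5$ satisfy $2u\le b$. As $2U>\sigma$, we can take $P_0$ of index $r_0\ge7$. Put $N:=N(\MMM)\in\{1,2\}$. The number $4m-5$ is a positive multiple of $r_0$, so $N\ge7\alpha$ by \eqref{ineq}.

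The divisor $D\in|3A|$ is prime and different from $F$, so $N(D)\le3N/5$. Comparing $\bar D$ with $3G$ we see that $N(D)\equiv3N\bmod4$. For both values of $N$ this gives $N(D)\le-N$. On the other hand, $N(D)\ge-3\alpha$ by definition. Hence $N\le3\alpha$, a contradiction.
\end{proof}

\begin{proposition}
$X$ is of one of the types \no4--\no8.
\end{proposition}

\begin{proof}
For a point with $u=0$ put $\delta:=\min(2b,r-3b)$, and let $\Delta$ be the sum of these numbers. By \eqref{kt} and Lemma \ref{h5},
\begin{equation}\label{eqh5}
h_5=8\sigma-48-U-\sum(u-v)^++\Delta\le1.
\end{equation}
We have $\delta=0$ only for $(1,3)$. The other points with $b\le4$ and $\delta\le2$ are $(2,7)$ and $(4,13)$, where $\delta=1$, and $(3,11)$ and $(1,r)$, $r\ge5$, where $\delta=2$.

Let $\sigma=7$. By Lemma \ref{h1} we may assume that $U=4$. Then $\sum(u-v)^+\ge3+\Delta$. This forces $\B(X)=\{(5,11),2\times(1,3)\}$, and then $\sum\varphi=5\ne4$.

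Let $\sigma=6$. Denote by $\B_+$ the collection of points with $u>0$, and by $\B_0$ the rest of the basket. Since $U\in\{1,2\}$, the collection $\B_+$ is one of
\begin{gather*}
\{(6,17)\},\quad\{(2,5),(4,11)\},\quad\{(5,13)\},\\
\{(4,11)\},\quad\{2\times(2,5)\},\quad\{(2,5)\},\quad\{(3,7)\}.
\end{gather*}
In the first two cases $\sum\varphi=5$, and in the third one $\sum\varphi\le3$. In the other cases we use \eqref{eqh5}.

If $\B_+=\{(4,11)\}$, then $\Delta\le1$. So $\B_0$ is $\{2\times(1,3)\}$ or $\{(2,7)\}$, and $\sum\varphi>4$.

If $\B_+=\{2\times(2,5)\}$, then $\Delta\le3$ and $\sum_{\B_0}b=\sum_{\B_0}\varphi=2$. Since $\varphi(2,r)$ is odd, $\B_0=\{(1,3),(1,r)\}$. By \eqref{vol} we have $r>15$, contrary to \eqref{24}.

If $\B_+=\{(2,5)\}$, then $\Delta\le2$, $\sum_{\B_0}b=4$ and $\sum_{\B_0}\varphi=3$. The collections
\[
\{(4,13)\},\quad\{(2,7),2\times(1,3)\},\quad\{2\times(2,7)\},\quad\{(3,11),(1,3)\}
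\]
give the sums $4$, $5$, $6$, $7$ instead of $3$. So $\B_0=\{3\times(1,3),(1,r)\}$ with $r\equiv1\bmod4$. Then $r=9$ by \eqref{vol} and \eqref{24}, and we get \no6.

If $\B_+=\{(3,7)\}$, then $\Delta\le4$, $\sum_{\B_0}b=3$ and $\sum_{\B_0}\varphi=2$. If $\B_0$ is a single point, then it is $(3,11)$ or $(3,13)$, and $\varphi\ne2$. If $\B_0=\{(2,r),(1,r')\}$, then $\varphi(2,r)=1$. So $r\ge11$, and $r'=3$ because $\Delta\le4$. By \eqref{24}, $r=11$ or $13$, and we get \no7 or \no5. Finally, if $\B_0$ consists of three points, then $\B_0=\{(1,3),(1,r),(1,r')\}$ with $r\equiv1$, $r'\equiv3\bmod4$. By \eqref{24} we have $r+r'\le12$, and then $(r,r')=(5,7)$ by \eqref{vol}. This is \no8.
\end{proof}

\section{The cases \no4, \no5 and \no6}
\begin{case}
Take $\MMM=|6A|$. It has no fixed components because $h_t<h_6$ for $t<6$. Let $P_0$ be the point of the largest index $r_0$. Either $r_0=13$ and $m=8$, or $r_0=9$ and $m=6$. In both cases \eqref{ineq} and Lemma \ref{h1} give
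\begin{equation}\label{six}
2r_0\alpha\le N(\MMM)\le2\tau\le4.
\end{equation}
By Table \ref{tab}, the system $|5A|$ consists of one prime divisor $D_5$.
\end{case}

\begin{slemma}\label{l6}
$G=(2,2)$, $\bar\MMM=(6,2)$ and $\bar D_5=(5,3)$.
\end{slemma}

\begin{proof}
By \eqref{six} we have $\alpha<1/3$. So $f(E)$ is a point of index $r\ge5$. It is a cyclic quotient singularity, hence $\alpha=1/r$. By \eqref{lattice}, $N(\MMM)\equiv2\bmod4$. Therefore $N(\MMM)=2$, $r=r_0$ and $\tau\ge1$. Now $\Lambda$ is given by $x+y\equiv0\bmod4$. Its only primitive vector $(e,\hat q)$ with $\hat q\le4$ and $1\le\hat q/e\le2$ is $(2,2)$. Finally, $N(D_5)\equiv3\bmod4$ and $-1<-5\alpha\le N(D_5)\le5\tau=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech} in the cases \no4, \no5, \no6]
By Lemma \ref{l6} we have $\bar\MMM=-K_{\bar X}+G$, $D_5\ne F$ and $N(D_5)/5>N(\MMM)/6$. So $n=1$ by Lemma \ref{G}(4). Then $d=2$. Hence $X$ is of type \no4 and $\dim\MMM=2$.

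Since $s(\bar D_5)=1$, we have $\Cl(\hat X)=\ZZ\hat D_5$ and $-K_{\hat X}\sim2\hat D_5$. The anticanonical system of $\hat X$ contains $\hat\MMM$ and the divisor $2\hat D_5$. This divisor does not belong to $\hat\MMM$, because no member of $|6A|$ contains $2D_5$. Therefore $h^0(-K_{\hat X})\ge4$. The class $K_{\hat X}$ is divisible by $2$, so all the points of $\hat X$ have odd index. By Lemma \ref{anti}, $\hat X$ is Gorenstein. But then \eqref{k} gives $h^0(\hat D_5)=2+\hat D_5^3>2$, contrary to Lemma \ref{pencil}.
\end{proof}

\section{The cases \no7 and \no8}
\begin{case}\label{last}
Here all the non-Gorenstein points are cyclic quotient singularities, since no pair $(b,r)$ is repeated in the basket. Let $P_0$ be a point of the largest index $r_0\in\{7,11\}$. Choose $D_t\in|tA|$ for $4\le t\le7$ so that $P_0\in D_7$. This condition is automatic for \no7, and it can be satisfied for \no8 because $h_7=2$. The divisors $D_t$ are prime, as $h_1=h_2=h_3=0$. By \eqref{mu},
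\begin{equation}\label{mut}
4\mu_{P_0}(D_t)\ge t+(t-4)r_0,\qquad4\le t\le7.
\end{equation}
Let $\MMM\subset|12A|$ be the pencil spanned by $2D_6$ and $D_5+D_7$. We apply \ref{arith} with $m=r_0+3$ and get
\begin{equation}\label{twelve}
4r_0\alpha\le N(\MMM)\le8\tau\le16.
\end{equation}
So $\alpha<1$. Hence $f(E)$ is a point of index $r>1$ and $\alpha=1/r$. By \eqref{lattice}, $N(\MMM)$ is divisible by $4$. In particular, $\tau\ge1/2$. Note also that
\[
2N(D_6)\ge N(\MMM),\qquad N(D_5)+N(D_7)\ge N(\MMM).
\]
\end{case}

\begin{lemma}
$G=(1,1)$.
\end{lemma}

\begin{proof}
Suppose that $r=5$. Then $N(\MMM)\ge8$ and $\tau\ge1$ by \eqref{twelve}. As in Lemma \ref{l6} we get $G=(2,2)$. So $N(\MMM)=8$ and $\bar\MMM=-K_{\bar X}+4G$. Further, $4\le N(D_6)\le6$ and $N(D_6)\equiv2\bmod4$. Thus $\bar D_6=3G$, which means that $F=D_6$ and $n=3$. This contradicts Lemma \ref{G}(4).

Hence $r\equiv3\bmod4$, and $\Lambda$ is given by $x\equiv y\bmod4$. Its primitive vectors $(e,\hat q)$ with $\hat q\le4$ and $\hat q/e\ge1/2$ are $(1,1)$ and $(8,4)$. Suppose that $G=(8,4)$, so that $s(x,y)=x-2y$. Then $s(\bar D_5)\equiv3\bmod8$, the number $s(\bar D_7)$ is odd, and $s(\bar D_5)+s(\bar D_7)\le4$. So $\hat D_7$ is an effective divisor of degree $1$ on a solid threefold of index $4$. This contradicts Lemma \ref{h1} applied to $\hat X$.
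\end{proof}

Thus $\hat X$ has index $1$, and the class $T$ has order $n=d\ge4$.

\begin{lemma}\label{n4}
We have $n=4$ and $\hat D_6\sim-K_{\hat X}+2T$. The point $\hat P$ has index $4$, and its basket contains at least three points of index $4$.
\end{lemma}

\begin{proof}
Let $\hat r$ be the index of $\hat P$, so that $n\mid\hat r$. Let $l$ be the number of points of index $\hat r$ in the basket of $\hat P$. At each of them $x_Q(T)$ has order $n$. By Theorem \ref{discr}(3) and \eqref{torsp},
\begin{equation}\label{rho}
\rho\le l,\qquad l\hat r\le\frac{24p}{p+1}\quad\text{for every prime } p\mid n.
\end{equation}
In particular, $\rho\le5$. By Lemma \ref{G}(3) we have $N(\MMM)/12\le\rho/(4+\rho)<2/3$. So $N(\MMM)=4$, and $r=r_0$ by \eqref{twelve}.

The link being fixed, we now replace $D_7$, if necessary, by a member of $|7A|$ passing through $f(E)$. Then \eqref{mut} holds at $f(E)$, that is, $N(D_t)\ge t-4$ for $4\le t\le7$. Also $N(D_t)\equiv t\bmod4$, and $N(D_t)<t$ unless $D_t=F$. So for $D_t\ne F$ we obtain
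\[
\bar D_t=(t,t-4)=-K_{\bar X}+(t-4)G,\qquad\rho\ge t-4,
\]
where the inequality comes from Lemma \ref{G}(3). Hence either $l\ge3$, or $F=D_7$, $n=7$ and $l\ge2$. By \eqref{rho} it follows that $\hat r=n\in\{4,5,7\}$.

Let $n=5$ or $7$. Choose a multiple $T'$ of $T$ with $\|x_Q(T')\|=(n-1)/2$ at the points of the basket of $\hat P$. Their contribution to the sum \eqref{tors2} for $T'$ is $3l/5$ or $6l/7$, respectively. So $l=3$ or $l=2$, and the other points contribute $1/5$ or $2/7$ in total. But every non-zero term of this sum is at least $(n-1)/2n$, a contradiction. Therefore $n=4$ and $F=D_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech} in the cases \no7, \no8]
We work on $\hat X$. The points of $\B(\hat X)$ with $x_Q(2T)\ne0$ have indices divisible by $4$, and these indices add up to $16$ by \eqref{torsp}. By Lemma \ref{n4} at least three of them equal $4$. So there are exactly four such points, all of index $4$. From \eqref{par} with $D=-K_{\hat X}$ and $D'=2T$ we get
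\[
k(-K_{\hat X})=k(-K_{\hat X}+2T)=h^0(\hat D_6)\ge1.
\]
The four points contribute only $3/2$ to the sum \eqref{tors2} for $T$. Hence $x_Q(T)\ne0$ for at least five points of $\B(\hat X)$. Applying \eqref{par} with $D'=T$, we obtain
\[
h^0(-K_{\hat X}+T)+h^0(-K_{\hat X}-T)\ge2-4+5=3.
\]
So one of the linear systems $|-K_{\hat X}\pm T|$ has positive dimension. Since $T$ has order $4$, this contradicts Lemma \ref{twist}. Theorems \ref{tech} and \ref{main} are proved.
\end{proof}

\end{document}
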